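\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corol}[theorem]{Corollary}
\newcommand{\proof}{\noindent{\em Proof.\ }}
\newcommand{\eproof}{\hspace*{\fill}\rule{1ex}{1.4ex}\medskip}
\newcommand{\C}{\mathbb{C}}
\newcommand{\hC}{\hat{\mathbb{C}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\uD}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\id}{{\rm id}}
\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}
\newcommand{\tE}{{\tt E}}
\newcommand{\tI}{{\tt I}}
\newcommand{\tT}{{\tt T}}
\newcommand{\tX}{{\tt X}}
\newcommand{\tY}{{\tt Y}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\hX}{\hat{\mathfrak{X}}}
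\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\CR}{\operatorname{CR}}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\begin{titlepage}
\begin{center}
{\Large\bf Conformal loop ensembles as conformal restriction systems\\[2mm] and the full Virasoro vertex operator algebra}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{1cm}

\noindent
Doyon showed that, in any conformal restriction system, Fourier modes of small loops of hypotrochoid shape reproduce certain Virasoro descendants of the identity field. He conjectured that the conformal loop ensembles CLE$_\kappa$ with $8/3<\kappa\le4$ are such systems, and asked about arbitrary shapes and the remaining descendants. We prove the conjecture for every $\kappa$ in this range, on every finitely connected region with Jordan boundaries, for the algebra of all bounded functions of the arcs of loops lying in a compact set. The main point is that the local law of CLE is infinitely differentiable, in total variation, under conformal deformations, uniformly as a hole shrinks to a point. We then determine the leading term of every Fourier mode of a small loop of arbitrary Jordan shape. It is an explicit descendant, read from the exterior conformal map of the shape. These descendants span the Virasoro vertex operator algebra, and their correlation functions in CLE satisfy all conformal Ward identities. No unproven hypothesis on CLE is used.

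\vfill
\end{titlepage}

\tableofcontents

\section{Introduction}

Conformal field theory (CFT) \cite{BPZ} describes a critical planar model by local fields, while conformal loop ensembles (CLE) \cite{Sh,ShW} describe it by random loops. Every CFT contains the stress-energy tensor and its descendants, which form the Virasoro vertex operator algebra. It is natural to ask for a construction of these fields from the loops.

A proposal was made by Doyon \cite{DT,D}, following work with Riva and Cardy \cite{DRC}. One forces a loop to have a prescribed shape, rotates the shape, takes a Fourier mode in the angle, and lets the size go to zero. In \cite{D} it is shown that hypotrochoids give in this way a family of descendants ${\cal T}_{k,m}$. That theorem has two limitations. It is proved from the axioms of a {\em conformal restriction system}, which CLE was only conjectured to satisfy. It also reaches a small part of the algebra, with at most one field at level $\ell$ for each divisor of $\ell$.

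We remove both limitations. Theorem \ref{thCRS} states that CLE$_\kappa$ satisfies the axioms for all $8/3<\kappa\le4$. Theorem \ref{thVir} identifies the fields produced by every Jordan curve, and shows that they exhaust the descendants of the identity.

The hard axiom is smoothness under conformal deformations. A deformation that fails to be conformal only {\em inside} some loops of the ensemble changes the law of the outside by an explicit smooth density. A general deformation can be approximated, up to an error smaller than any power of its size, by a rational map whose poles lie on a fine grid. With high probability each pole is surrounded by its own small loop. One grid gives H\"older continuity. Many grids, combined by a partition of unity, give derivatives of all orders.

Section \ref{secContext} recalls the facts on CLE that we use, the axioms, and earlier work. Section \ref{secResults} states the results and Section \ref{secAnalysis} discusses them. In Section \ref{secCLE} we construct CLE on finitely connected regions. Section \ref{secProofs} contains the proofs, and Section \ref{secConclusion} lists what remains open.

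\section{Context}\label{secContext}

Throughout, $8/3<\kappa\le4$ and $c=(6-\kappa)(3\kappa-8)/2\kappa$. A {\em region} is the sphere $\hC$ or a domain bounded by finitely many disjoint Jordan curves. A {\em tuple} is a finite family of disjoint Jordan curves. Conformal maps are univalent, and CLE means nested CLE$_\kappa$. We write $\{f,z\}$ for the Schwarzian derivative, $\CR(\gamma,z)$ for the conformal radius at $z$ of the inside of $\gamma$, and $\capa\gamma$ for the logarithmic capacity.

\subsection{CLE, loop soups and the SLE loop measure}

Let $\Lambda_D(K,K')$ be the Brownian loop measure \cite{LW} of the loops in $D$ that meet both $K$ and $K'$. For disjoint non-polar closed sets, the limit
\[
\Lambda^*(K,K')=\lim_{r\to0}\big(\Lambda_{\hC\setminus\overline{B(z,r)}}(K,K')-\log\log r^{-1}\big)
\]
exists, is independent of $z$ and is M\"obius invariant \cite{FL}. It satisfies
\begin{equation}\label{Ladd}
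\Lambda^*(K,K'\cup K'')=\Lambda^*(K,K'')+\Lambda_{\hC\setminus K''}(K,K').
\end{equation}
We put $\Lambda^*(K_1,\ldots,K_n)=\sum_{i\ge2}\Lambda^*(K_i,K_1\cup\cdots\cup K_{i-1})$. This is symmetric, since a loop meeting $j\ge1$ of the sets is counted $j-1$ times. We use the following known facts.

\begin{itemize}
\item[(F1)] \cite{ShW,SSW} The {\em soup} in a domain is the Poisson process whose intensity is $c/2$ times the Brownian loop measure. In a bounded domain, finitely many of its clusters exceed any given diameter. In a simply connected one, the clusters have disjoint compact closures and Jordan outer boundaries. The outermost boundaries are the first generation of CLE, and later generations are obtained by repeating the construction independently inside each loop. The logarithms of the conformal radii of the successive loops around a point form a random walk, whose steps are negative and have an exponential moment.

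\item[(F2)] \cite{KW} As $R\to\infty$, CLE in $R\uD$ converges in total variation on compact sets to CLE on $\hC$, which is M\"obius invariant. Given one of its loops and everything on one side of it, the other side carries a CLE.

\item[(F3)] \cite{Zhan} The SLE$_\kappa$ loop measure $\nu$ is M\"obius invariant and is carried by Jordan curves of finite $(1+\kappa/8)$-dimensional Minkowski content. The measures
\[
\nu_D(d\gamma)={\bf 1}_{\gamma\subset D}\,e^{\frac c2\Lambda^*(\gamma,\p D)}\nu(d\gamma)
\]
are conformally invariant, also for multiply connected $D$. We normalize $\nu$ so that, for simply connected $D$, $\nu_D$ is the intensity of the outer boundaries of all clusters of the soup in $D$. This is possible by the uniqueness theorem of \cite{BJ}; see \cite[Sect.~3]{CG}. The loop intensity of CLE on $\hC$ is then $\omega\nu$ for a constant $\omega\in(0,\infty)$ \cite[Thm 1.1]{ACSW}.
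\end{itemize}

For $g$ conformal on a domain $U\supset\gamma$, set
\begin{equation}\label{J}
J(g,\gamma)=\exp\tfrac c2\big(\Lambda^*(\gamma,\p U)-\Lambda^*(g\gamma,\p(gU))\big).
\end{equation}
By (\ref{Ladd}) this is independent of $U$. It is multiplicative under composition and equals $1$ for M\"obius maps. By (F3) it is the Jacobian of $\gamma\mapsto g\gamma$ with respect to $\nu$. For a tuple we put $J(g,\alpha)=\prod_iJ(g,\alpha_i)$.

\begin{itemize}
\item[(F4)] \cite[Cor 1.6]{SuW}, \cite[Prop 3.1]{GQW} Let $f_t$ be quasiconformal maps of $\hC$ whose Beltrami coefficients $t\mu+o(t)$ form a $C^1$ family supported in a compact set disjoint from the Jordan curve $\gamma$. Let $s_\gamma$ map each side of $\gamma$ conformally onto $\uD$. Then
\begin{equation}\label{varJ}
\frac d{dt}\log J(f_t,\gamma)\Big|_{t=0}=-\frac c{6\pi}\,{\rm Re}\int\mu(z)\{s_\gamma,z\}\,d^2z .
\end{equation}
\end{itemize}
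The references state (\ref{varJ}) for the family $t\mu$. For analytic $\gamma$, $\log J$ is $c/24$ times an increment of the Loewner energy, which is smooth in the Beltrami coefficient, so the formula holds along any $C^1$ family. Its integrated form passes to all Jordan curves by approximation (see Lemma \ref{lemLambda}).

\subsection{Conformal restriction systems}\label{ssecAxioms}

We recall the axioms of \cite[Sect.~5.1]{D}, written for the algebra that we use. We identify a locally finite loop configuration $\Gamma$ with its set of {\em arcs}, meaning the non-degenerate subcontinua of its loops (whole loops included). This is a closed subset of the locally compact space of non-degenerate continua, and we give such subsets the Fell topology. Let $\fX$ be the algebra of bounded Borel functions of them. A closed set $K$ is a {\em support} of $\tX\in\fX$ if $\tX$ depends only on the arcs contained in $K$. For $g$ conformal near $K$, the variable $g\cdot\tX$ evaluates $\tX$ on the preimages of the arcs contained in $gK$.

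Let $N$ be a closed annulus. A loop {\em winds in} $N$ if it lies in $N$ and separates the two components of its complement. Let $n(N)$ be the number of such loops and $\tI(N)={\bf 1}_{n(N)\ge1}$. We write $N\to\alpha$ when the Jordan curve $\alpha$ winds in $N$ and $N$ shrinks to $\alpha$.

Suppose that for each region $A$ we have an expectation $\E[\cdot]_A$ on the variables supported in $A$. These form a {\em conformal restriction system} if the following hold.
\begin{enumerate}
\item $g\cdot\tI(N)=\tI(gN)$, and $\E[\tI(N)]_A\ne0$ for $N\subset A$.
\item The limit $\tE(\alpha)=\lim_{N\to\alpha}\tI(N)/\E[\tI(N)]_{\hC}$ exists and is nonzero {\em weakly locally}, that is, inside expectations with any variable supported away from $\alpha$.
\item For disjoint curves these limits can be taken in any order, with the same result.
\end{enumerate}
For a tuple we write $\tE(\alpha)=\prod_i\tE(\alpha_i)$. The space $\hX$ is spanned by the products $\tE(\alpha)\tX$ with $\tX\in\fX$ supported away from $\alpha$. The action of conformal maps extends to $\hX$ by taking limits.
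\begin{enumerate}
\setcounter{enumi}{3}
\item {\bf Conformal invariance.} $\E[g\cdot\tX]_{gA}=\E[\tX]_A$ for $g$ conformal on $A$.
\item {\bf Restriction.} If a curve $\alpha$ cuts $A$ into $A_1$ and $A_2$, and $\tY_i\in\hX$ is supported in $A_i$, then $\E[\tE(\alpha)\tY_1\tY_2]_A=\E[\tE(\alpha)]_A\,\E[\tY_1]_{A_1}\E[\tY_2]_{A_2}$.
\item {\bf Smoothness.} Let $U$ be a neighborhood of $\p A$ and of a support of $\tY\in\hX$. Then $g\mapsto\E[g\cdot\tY]_{g\cdot A}$ is smooth near the identity among maps conformal on $U$. Here $g\cdot A$ is the region bounded by $g(\p A)$.
\item {\bf Local covering.} If closed Jordan discs $K_\ep$ shrink to a point of $A$ outside a support of $\tY$, then $\E[\tY]_{A\setminus K_\ep}\to\E[\tY]_A$, together with all derivatives with respect to $\tY$ and $\p A$.
\end{enumerate}
The set $U$ need not be connected, so $\tY$ and the boundary curves may be moved separately. We take smoothness in the Fr\'echet sense for the supremum norm $\|\cdot\|_U$, in a M\"obius coordinate in which $U$ is bounded. This provides all the multiple conformal derivatives used in \cite{D,Dhigher}.

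\subsection{Relevant previous results}

The main theorem of \cite{D} assumes Points 1 to 7 and treats the hypotrochoids, which are the images of circles $|z|=b$ under $z+z^{1-k}$. It relies on the calculus of \cite{Dhigher}, and extends the case of the ellipse \cite{DRC,DT}.

Several related properties of CLE have been established since. Kemppainen and Werner \cite{KW}, partly motivated by this program, proved M\"obius invariance on the sphere. Sheffield, Watson and Wu \cite{SWW} studied CLE in doubly connected domains, and Ang, Remy and Sun \cite{ARS} computed annulus partition functions. Ambrosio, Miller and Yuan \cite{AMY} proved continuity in total variation of local CLE laws with respect to a simply connected domain.

For a single loop, Baverez and Jego \cite{BJ} and Gordina, Qian and Wang \cite{GQW} constructed Virasoro representations from $\nu$. Jin, Sun and Wu \cite{JSW} obtained a Ward identity for the multi-loop weight $e^{\frac c2\Lambda^*}$, which they use in a partly formal derivation of disk two-point functions; see also \cite{Boot} on the bootstrap for CLE. As pointed out in \cite{JSW}, the multi-loop intensities of CLE contain a further factor that depends on the moduli. Point 6 requires in particular that these intensities be smooth for any number of loops. To our knowledge, Points 6 and 7 have not been proved before.

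\section{Results}\label{secResults}

\subsection{CLE is a conformal restriction system}

In (\ref{defZ}) below we define an explicit measure $Z_A$ on loop configurations in each region $A\ne\hC$. For a Jordan domain it is the law of CLE.

\begin{theorem}\label{thCRS}
Let $8/3<\kappa\le4$. Every $Z_A$ is finite and nonzero. The normalized measures, together with CLE on $\hC$, form a conformal restriction system on $\fX$, in which $g\cdot\tE(\alpha)=J(g,\alpha)\tE(g\alpha)$. Moreover, for $\tX\in\fX$ supported in a fixed compact set, the $j$-th derivative in Point 6 is bounded by $C_j\sup|\tX|$.
\end{theorem}

The last statement says that local laws are smooth in total variation. There is no freedom in the extension of CLE to multiply connected regions. Indeed, writing $\bra\cdot\ket=\E[\cdot]_{\hC}$, Restriction forces
\begin{equation}\label{tosphere}
\E[\tY]_A=\bra\tE(\p A)\,\tY\ket\big/\bra\tE(\p A)\ket .
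\end{equation}

\subsection{Virasoro descendants}

Let $V=\bigoplus_{\ell\ge0}V_\ell$ be the Virasoro vacuum module of central charge $c$, generated by ${\bf 1}$ with the relations $L_n{\bf 1}=0$ for $n\ge-1$. For a vector field $h(z)=\sum h_n(z-w)^{n+1}$, put $L_w[h]=\sum h_nL_n$.

Fix distinct points $w_1,\ldots,w_n\in\C$. Let $\mathfrak g$ be the Lie algebra of meromorphic vector fields on $\hC$ with poles at these points only. Consider linear functionals $\Phi$ on the elements of $\hX$ supported away from the $w_i$, smooth in the sense of Point 6. The algebra $\mathfrak g$ acts on them by the holomorphic conformal derivatives
\[
(\Delta[h]\Phi)(\tY)=\p_t\,\Phi(e^{th}\cdot\tY)\big|_{t=0},
\]
where $e^{th}$ is the flow of $h$ at complex time $t$, and $\p_t$ is the Wirtinger derivative.

The {\em CFT correlation functions} $\bra v_1(w_1)\cdots v_n(w_n)\,\tY\ket$ are the multilinear functions of $v_i\in V$ that equal $\bra\tY\ket$ when all $v_i={\bf 1}$ and satisfy the Ward identities
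\begin{equation}\label{ward}
\sum_i\bra v_1(w_1)\cdots(L_{w_i}[h]v_i)(w_i)\cdots v_n(w_n)\,\tY\ket+\Delta[h]\bra v_1(w_1)\cdots v_n(w_n)\,\tY\ket=0,\quad h\in\mathfrak g .
\end{equation}
They exist and are unique, by the usual propagation of vacua \cite{FBZ}. Indeed, $h\mapsto-\sum_iL_{w_i}[h]$ is a representation of $\mathfrak g$ on $V^{\otimes n}$, because the central terms cancel by the residue theorem. By the Poincar\'e--Birkhoff--Witt theorem it is induced from the trivial representation of $\mathfrak{sl}_2$. The functional $\bra\cdot\ket$ is M\"obius invariant, and is smooth by Theorem \ref{thCRS}. So exactly one module map sends ${\bf 1}^{\otimes n}$ to $\bra\cdot\ket$. Correlation functions $\bra\cdots\ket_A$ on a region are defined by inserting $\tE(\p A)$ as in (\ref{tosphere}).

Now let $\alpha\subset\C$ be any Jordan curve, and let
\[
G_\alpha(z)=z+\sum_{n\ge1}b_nz^{1-n}
\]
map $\{|z|>\capa\alpha\}$ conformally onto its exterior. As a formal series, $G_\alpha$ is the time-one flow of a unique vector field $\xi=\sum_{n\ge1}\xi_nz^{1-n}$, and $\xi_n-b_n$ is a polynomial in $b_1,\ldots,b_{n-1}$. Define $v_\ell(\alpha)\in V_\ell$ by
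\begin{equation}\label{defv}
v(\alpha)=\sum_{\ell\ge0}v_\ell(\alpha)=\hat G_\alpha{\bf 1},\qquad\hat G_\alpha=\exp\Big(\sum_{n\ge1}\xi_nL_{-n}\Big).
\end{equation}
This is the standard operator implementing a conformal map \cite{FBZ}, used in the context of SLE by Bauer and Bernard \cite{BB}. The {\em shape fields} of $\alpha$ are
\begin{equation}\label{defT}
\tT_{\alpha,\ell}(w)=\lim_{\ep\to0}\frac1{2\pi\ep^\ell}\int_0^{2\pi}e^{-i\ell\theta}\,\tE(w+\ep e^{i\theta}\alpha)\,d\theta,\qquad\ell\ge0 .
\end{equation}

\begin{theorem}\label{thVir}
Let $8/3<\kappa\le4$.

(i) The limits (\ref{defT}) exist weakly locally in CLE. Let $A$ be a region, let $w_1,\ldots,w_n\in A\cap\C$ be distinct, and let $\tY\in\hX$ be supported in $A\setminus\{w_1,\ldots,w_n\}$. For all Jordan curves $\alpha_i$ and all $\ell_i\ge0$, with the limits taken in any order,
\begin{equation}\label{main}
\E\Big[\prod_i\tT_{\alpha_i,\ell_i}(w_i)\;\tY\Big]_A=\Big\bra\prod_iv_{\ell_i}(\alpha_i)(w_i)\;\tY\Big\ket_A .
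\end{equation}

(ii) For every $\ell$, the vectors $v_\ell(\alpha)$ span $V_\ell$. Analytic curves arbitrarily close to the unit circle suffice.
\end{theorem}

Since $\tE(\alpha)$ is real, the negative Fourier modes give the antiholomorphic descendants by complex conjugation.

\section{Analysis and discussion}\label{secAnalysis}

\subsection{Examples}

When $b_1=0$, formula (\ref{defv}) gives $v_2=b_2L_{-2}{\bf 1}$, $v_3=b_3L_{-3}{\bf 1}$ and
\[
v_4=\big((b_4+\tfrac12b_2^2)L_{-4}+\tfrac12b_2^2L_{-2}^2\big){\bf 1},\qquad
v_5=\big((b_5+2b_2b_3)L_{-5}+b_2b_3L_{-3}L_{-2}\big){\bf 1}.
\]
So every curve with $b_2\neq0$, however rough, produces the stress-energy tensor. On a Jordan domain, (\ref{varJ}) gives its one-point function $\frac c{12}\{s_{\p A},w\}$. The central charge that \cite{D} attaches to the system is therefore $c$.

For a hypotrochoid, $G_\alpha(z)=z+z^{1-k}$, whatever the parameter $b$. The hypotrochoid fields of \cite{D} are $m!\,\tT_{\alpha,km}$. For instance $2v_{2k}=(L_{-k}^2+(k-1)L_{-2k}){\bf 1}$, which is the vector ${\cal T}_{k,2}$ found there.

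\subsection{Relations among the fields}

By Theorem \ref{thVir}, the shape fields at $w$ span a copy of $V/I$, where $I$ consists of the $v$ such that $\bra v(w)\tY\ket=0$ for all $\tY$.

\begin{corol}\label{corker}
$I$ is a proper submodule, so $V/I$ is a Virasoro vertex operator algebra. If $\kappa$ is irrational or $\kappa=4$, then $I=0$.
\end{corol}

\proof
Clearly ${\bf 1}\notin I$, and (\ref{ward}) gives $L_nI\subset I$ for $n\le-2$. Let $v\in I$. By Theorem \ref{thVir}, with the limit at $z$ taken last, $\bra(L_{-2}{\bf 1})(z)\,v(w)\tY\ket=0$. By (\ref{ward}), the polar part of this function at $z=w$ is $\sum_{n\ge-1}(z-w)^{-n-2}\bra(L_nv)(w)\tY\ket$. Hence $L_nv\in I$ for all $n$. Finally, $V$ is simple unless $c=1-6(p-q)^2/pq$ with coprime $p,q\ge2$ \cite{Wa}. This would force $\kappa/4\in\{p/q,q/p\}$.
\eproof

\section{CLE on finitely connected regions}\label{secCLE}

\subsection{Definition}

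Let $B\ne\hC$ be a region. A Jordan curve $\gamma$ is {\em contractible} if it bounds a closed disc $\hat\gamma\subset B$. It is a {\em contour} of the soup in $B$ if, moreover, it lies in the closure of a cluster contained in $\hat\gamma$. Let ${\cal E}_B$ be the event that some family of contours has disjoint discs which together contain every cluster. On this event, keep these contours and fill them with independent CLEs. This defines a measure $Z_B^0$ on configurations, of mass $\mathbb P({\cal E}_B)$.

For a region $A\neq\hC$, the measure on tuples
\[
\nu_A^{(j)}(d\beta)=\nu_A(d\beta_1)\,\nu_{A\setminus\beta_1}(d\beta_2)\cdots=e^{\frac c2\Lambda^*(\p A,\beta_1,\ldots,\beta_j)}\prod_i\nu(d\beta_i)
\]
is symmetric and conformally invariant. We define
\begin{equation}\label{defZ}
Z_A=\sum_{j\ge0}\frac1{j!}\int\nu_A^{(j)}(d\beta)\;\delta_\beta\otimes\bigotimes_BZ^0_B ,
\end{equation}
where the $\beta_i$ are non-contractible in $A$, and $B$ runs over the components of $A\setminus\beta$. This measure is conformally invariant, but we do not yet know that it is finite.

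For a tuple $\alpha$ of $n\ge1$ curves, put
\begin{equation}\label{defQ}
Q_\alpha=\omega^{1-n}e^{\frac c2\Lambda^*(\alpha)}\bigotimes_BZ_B ,
\end{equation}
where $B$ now runs over the components of $\hC\setminus\alpha$. Let $Q_\emptyset$ be the law of CLE on $\hC$, and let $\rho(\alpha)$ be the mass of $Q_\alpha$.

Order the curves so that each shares a component with an earlier one. One then sees that $\Lambda^*(\alpha)=\sum_B\Lambda^*(\p B)$, with $\p B$ regarded as a tuple. Also $1-n=\sum_B(1-\#\p B)$. Thus
\begin{equation}\label{prodQ}
Q_\alpha=\bigotimes_BQ_{\p B}\big|_B,\qquad\rho(\alpha)=\prod_B\rho(\p B).
\end{equation}

\subsection{Basic identities}

\begin{lemma}\label{lemCampbell}
For every tuple $\alpha$ and every measurable $F\ge0$,
\[
Q_\alpha\Big[\sum_{\gamma\in\Gamma}F(\gamma,\Gamma\setminus\gamma)\Big]=\int\omega\nu(d\gamma)\;Q_{\alpha\cup\gamma}[F(\gamma,\cdot)] .
\]
\end{lemma}

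\proof
For $\alpha=\emptyset$ this is (F2) and (F3). Otherwise we must show that, under $Z_A$, a marked loop and the remaining configuration have the joint measure $\nu_A(d\gamma)\,Z_{A_1}\otimes Z_{A_2}$, where $A_1,A_2$ are the components of $A\setminus\gamma$. For non-contractible $\gamma$ this is immediate from (\ref{defZ}).

Consider the soup in a region $B$, and a Jordan domain $D\subset B$. A curve with $\hat\gamma\subset D$ is a contour exactly when it is a contour of the soup in $D$ and no loop leaving $D$ meets it. Here we use that an independent Brownian loop which touches the closure of a cluster almost surely meets the cluster, because it makes small circuits around the point of first contact. The second condition has probability $e^{-\frac c2\Lambda_B(\gamma,\p D)}$. By (F3) and (\ref{Ladd}), contours therefore have intensity $\nu_B$ on contractible curves.

Let $S$ be the union of the closed dyadic squares of a given size that meet $\hat\gamma$. The contours giving a specified $S$ are determined by the loops that meet $S$, and the other loops form an independent soup in $B\setminus S$. Refining the squares shows that, given a marked contour, the loops outside it form a soup in $B\setminus\hat\gamma$. Further, ${\cal E}_B$ holds with $\gamma$ among the retained contours exactly when that soup satisfies ${\cal E}_{B\setminus\hat\gamma}$. Hence, under $Z_B^0$, a marked loop of the first generation and the rest have the joint measure
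\[
\nu_B(d\gamma)\;Z^0_{B\setminus\hat\gamma}\otimes Z^0_{{\rm int}\,\hat\gamma}.
\]

Now mark a contractible loop $\gamma$ under $Z_A$, and let $\beta'$ be its finite chain of contractible ancestors. Iterating the last formula, the tuple $(\beta,\beta',\gamma)$ has measure $\nu_A^{(\cdot)}$, and each complementary component carries $Z^0$. By symmetry of $\nu_A^{(\cdot)}$ we may sample $\gamma$ first. The union $\beta\cup\beta'$ ranges exactly once over the finite families of disjoint curves non-contractible in $A\setminus\hat\gamma$. This gives $\nu_A(d\gamma)\,Z_{A\setminus\hat\gamma}\otimes Z_{{\rm int}\,\hat\gamma}$.
\eproof

\begin{lemma}\label{lemPos}
We have $\rho(\alpha)>0$ for every tuple, and the curves winding in any closed annulus have positive $\nu$-measure.
\end{lemma}

\proof
With positive probability, all clusters of the soup in a disc have diameter less than a given $\ep$. To see this, cover the closed disc by the inner discs of finitely many small annuli. By (F1), and since the loops crossing a given annulus have finite mass, each annulus is crossed by no chain of loops with positive probability. These events are decreasing, so Harris' inequality applies.

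We may assume that $B$ lies in the disc. For small $\ep$, on the above event, each cluster of the soup in $B$ lies in a simply connected component of the intersection of $B$ with a small ball. Then (F1) gives ${\cal E}_B$, so $Z_B\ne0$. For the second claim, add to such a configuration one Brownian loop running around the middle of the annulus, and use (F3).
\eproof

The next identity is a version of Schiffer's interior variation, performed inside loops.

\begin{lemma}\label{lemWeld}
Let $G$ be a quasiconformal map of $\hC$, conformal outside disjoint closed discs $D_1,\ldots,D_M$ that avoid the tuple $\alpha$. Consider tuples $\gamma=(\gamma_1,\ldots,\gamma_M)$ bounding disjoint closed discs that avoid $\alpha$ and contain $D_1,\ldots,D_M$ respectively in their interiors. If $F\ge0$ depends only on such a $\gamma$ and on the loops outside its discs, then
\begin{equation}\label{weld}
J(G,\alpha)\,Q_{G\alpha}\Big[\sum_{\gamma\subset G^{-1}\Gamma}F(\gamma,G^{-1}\Gamma)\Big]=Q_\alpha\Big[\sum_{\gamma\subset\Gamma}R(G,\gamma)F(\gamma,\Gamma)\Big],
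\end{equation}
where
\begin{equation}\label{defR}
R(G,\gamma)=\prod_{j=1}^M\frac{J(f_j,\gamma_j)}{J(f_{j-1},\gamma_j)} .
\end{equation}
Here $f_j$ has the Beltrami coefficient of $G$ on $D_1\cup\cdots\cup D_j$ and is conformal elsewhere.
\end{lemma}

\proof
Put ${\cal R}(G,\beta)=J(G,\beta)\,e^{\frac c2(\Lambda^*(G\beta)-\Lambda^*(\beta))}$. Apply Lemma \ref{lemCampbell} $M$ times on both sides and change variables. By conformal invariance of the $Z_B$, identity (\ref{weld}) holds with ${\cal R}(G,\alpha\cup\gamma)$ in place of $R$.

Suppose that a curve of $\beta$ lies in a component $U$ of the complement of the other curves, and that $G$ is conformal on $U$. By (\ref{J}), deleting this curve does not change ${\cal R}(G,\beta)$. So $\alpha$ can be deleted. Finally, ${\cal R}$ is multiplicative under composition, and for the factor $f_j\circ f_{j-1}^{-1}$ all curves but the $j$-th can be deleted. This gives (\ref{defR}).
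\eproof

\section{Proofs}\label{secProofs}

The parameter $r$ runs over small negative powers of $2$, and $O(r^\infty)$ means $O(r^p)$ for every $p$. We write $O^d$ for the $d$-neighborhood of a set $O$. For measures, $\|\cdot\|_O$ is the total variation norm on the arcs contained in $O$, and $g^*$ denotes pull-back. We use standard facts on quasiconformal maps \cite{Ahl}, and Koebe's uniformization by circle domains with its continuity under kernel convergence \cite{Gol}.

\subsection{Three deformation estimates}

\begin{lemma}\label{lemLambda}
Let $\gamma,\gamma'$ be Jordan curves at Hausdorff distance at most $\delta\diam\gamma$, with $\delta$ small. Let $F$ be a non-polar closed set at distance at least $d\diam\gamma$ from both. Then $|\Lambda^*(\gamma,F)-\Lambda^*(\gamma',F)|\le C_d\,\delta^{1/2}$.
\end{lemma}

\proof
By (\ref{Ladd}) and symmetry it suffices to bound $\Lambda_{\hC\setminus\gamma}(\gamma',F)$. Scale so that $\diam\gamma=1$. Cover $F$ by $C_d$ discs, one of them around $\infty$, each of bounded hyperbolic diameter in its side of $\gamma$. Map that side onto $\uD$, sending the center of the disc to $0$. By Beurling's estimate, the image of $\gamma'$ lies within $s=C_d\delta^{1/2}$ of $\p\uD$. The loops in $\uD$ that meet a fixed compact set and come within $s$ of $\p\uD$ have mass $O(s)$, by the bubble decomposition \cite{LW}.
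\eproof

Consider tuples in a fixed bounded set whose curves are at mutual distances bounded below. Replacing one curve at a time, we get
\begin{equation}\label{Lhol}
|\Lambda^*(\alpha)-\Lambda^*(\alpha')|\le C\delta^{1/2}
\end{equation}
whenever, after a translation of $\alpha'$, each $\alpha_i'$ is within $C\delta\diam\alpha_i$ of $\alpha_i$. In our applications at most one curve is small, and the translation serves to align it. The lemma also shows that $J(g,\gamma)$ is continuous in $\gamma$.

\begin{lemma}\label{lemAn}
Let $\mu_t$, $|t|<1$, be a holomorphic family of Beltrami coefficients with $\mu_0=0$ and $|\mu_t|\le\frac12$. Let $f_t$ be a holomorphic family of corresponding quasiconformal maps of $\C$, with $f_0=\id$. Let $\gamma\subset\C$ be a Jordan curve.

(a) Suppose that the $\mu_t$ are supported in $M$ discs whose concentric doubles avoid $\gamma$. Then $\log J(f_t,\gamma)$ extends from real $t$ to a holomorphic function on $|t|<\frac12$, bounded by $CM$.

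(b) Suppose that $f_t=\id+tk$, where $k$ is $\frac13$-Lipschitz and vanishes at a point $z$ inside $\gamma$. Then, for real $|t|\le\frac12$, the derivatives of order $j\ge1$ of $\log\CR(f_t\gamma,z)$ and $\log\capa f_t\gamma$ are bounded by $C_j$.

The constants are universal.
\end{lemma}

\proof
Let $s$ map a side $\Omega$ of $\gamma$ onto $\uD$. Let $w_t$ be the quasiconformal map fixing $0,1,\infty$ whose coefficient is $s_*\mu_t$ in $\uD$ and the reflection of $s_*\mu_{\bar t}$ outside. It depends holomorphically on $t$. The map $\Psi_t=w_t\circ s\circ f_t^{-1}$ is univalent on $f_t\Omega$, and for real $t$ its image is $\uD$. The derivatives $\Psi_t^{(j)}(f_t(\zeta))$ are holomorphic in $t$, because they are locally uniform limits of divided differences of the values $w_t(s(\zeta_i))$ with respect to the nodes $f_t(\zeta_i)$.

(a) For real $t$, multiplicativity of $J$ and (\ref{varJ}) give
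\[
\frac d{dt}\log J(f_t,\gamma)=-\frac c{6\pi}{\rm Re}\,I(t),\qquad I(t)=\int\dot\mu_t\,(\p f_t)^2\,\{\Psi_t,f_t(\zeta)\}\,d^2\zeta ,
\]
where $\Psi_t$ is defined separately on the two sides. The function $I$ is holomorphic. By the Kraus--Nehari bound on Schwarzians of univalent maps, $|I(t)|$ is bounded for $|t|<\frac12$ by a constant times the hyperbolic area, in $\hC\setminus f_t\gamma$, of the images of the $M$ discs. Each disc has bounded hyperbolic diameter, and so has its image under the $3$-quasiconformal map $f_t$. Hence $|I|\le CM$. The required extension is obtained by integrating $\frac12(I(t)+\overline{I(\bar t)})$.

(b) Take $s(z)=0$. For real $t$, $\CR(f_t\gamma,z)=1/|\Psi_t'(z)|$. For complex $t$,
\[
|\Psi_t'(z)|=\CR(w_t\p\uD,0)/\CR(f_t\gamma,z).
\]
This is comparable to $1/\CR(\gamma,z)$, since $f_t$ is uniformly bi-Lipschitz and the $w_t$ lie in a compact family. So $\log|\Psi_t'(z)|$ is harmonic in $t$ with bounded oscillation, which bounds its derivatives. The capacity is treated in the same way, with $s(\infty)=0$.
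\eproof

The same construction, with several parameters, shows that Riemann maps and capacities depend real-analytically on a holomorphic family of deformations.

Let $m=(x_i,y_i)_{i\le n}\in(\C\times\R)^n$ denote the tuple of circles $|z-x_i|=e^{y_i}$, and let $A_m$ be their common exterior. If $\alpha$ bounds a region containing $\infty$, a unique conformal map $\phi_\alpha(z)=z+O(1/z)$ sends this region onto some $A_m$. We write $m=m(\alpha)$.

Let $\cM_d$ be the set of $m$ whose discs lie in $B(0,1/d)$, are at mutual distances greater than $d$, and have radii greater than $d$ {\em except possibly the first}. Let $K_d(m)$ be the set of points of $A_m\cap B(0,1/d)$ at distance greater than $d$ from the circles.

\begin{lemma}\label{lemCirc}
Let $m\in\cM_d$, and let $F:A_m\to A_{m'}$ be quasiconformal with $F(z)=z+O(1/z)$. Suppose that its Beltrami coefficient is supported in $K_d(m)$ and bounded by a small $\delta$. Then $\sup|F-\id|+|m-m'|\le C_d\,\delta$.
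\end{lemma}

\proof
Repeated reflection in the circles extends $F$ to a quasiconformal map of $\hC$ with the same bound $\delta$, conformal outside $B(0,1/d)$. The standard estimate for principal solutions gives $|F-\id|\le C\delta$, and hence $|x_i-x_i'|\le C\delta$. On the collar of width $d$ around the $i$-th circle, the circular averages of $\log|(F(z)-x_i')/(z-x_i)|$ are constant. They equal $y_i'-y_i$ on the inner boundary and are $O(\delta)$ on the outer one.
\eproof

We shall apply this to $F=\phi_{\alpha'}\circ f\circ\phi_\alpha^{-1}$, where $f$ maps the region of $\alpha$ onto that of $\alpha'$. The map $f$ will be conformal near the boundary curves, and joined to the identity by cutoffs in collars at a fixed distance from them. We refer to this as {\em interpolation}.

\subsection{Most points are surrounded by small loops}

For $L\ge1$, call $z$ {\em $(r,L)$-covered} if some loop surrounds $z$ within the annulus $Lr<|\zeta-z|<\sqrt r/L$. Let $\cB_r(K,L)$ be the event that the points of $K$ which are not $(r,L)$-covered have area greater than $r^a/L$. The exponent $a$ is fixed by the next lemma. Under a conformal map of bounded distortion, such an event is carried into another one, with a larger $L$.

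\begin{lemma}\label{lemCover}
There is $a\in(0,\frac15]$ such that, for all $L$ and all compact $K\subset\C$:

(a) $Q_\emptyset(\cB_r(K,L))=O(r^\infty)$;

(b) if $\alpha$ is disjoint from $K$, then $Q_\alpha$-almost every configuration belongs to only finitely many $\cB_r(K,L)$.
\end{lemma}

\proof
Fix $p$ and put $s=\sqrt r/L$. Construct CLE in a bounded simply connected domain $D$ generation by generation, as in (F1). Call a point of $D$ admissible if its distance to $\p D$ lies in $[s,2r^{-p}]$. Let $z_1,\ldots,z_j$ be admissible and $2s$-separated. Let $d_n(i)$ be the distance from $z_i$ to the $n$-th loop around it, the $0$-th being $\p D$.

Consider the soup of generation $n+1$ in the ball of radius $\min(d_n(i),s)$ about $z_i$. Let $U_n(i)$ be the largest relative radius of a concentric ball surrounded by one of its loops. The balls are disjoint for different $i$, so by scaling the $U_n(i)$ are independent and identically distributed. Disjoint dyadic annuli contain surrounding loops independently, with a fixed positive probability. Hence $\E U^{-a_0}<\infty$ for some $a_0>0$. By construction,
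\begin{equation}\label{dU}
d_{n+1}(i)\ge U_n(i)\min(d_n(i),s).
\end{equation}

Let $n_0=\lfloor\ep_0\log r^{-1}\rfloor$, with $\ep_0$ so small that $(\E U^{-a_0})^{n_0}\le r^{-a_0/8}$. Let $\tau_i$ be the first $n$ with $d_n(i)\le s/M_0$, where $M_0$ is a large constant. By the random walk property, $\tau_i\le\log^2r$ except with probability $O(r^\infty)$. By Koebe's growth theorem, each loop after the $\tau_i$-th lies in $B(z_i,s)$ with conditional probability at least $1-q$, where $q\to0$ as $M_0\to\infty$. Choose $M_0$ so that $q^{n_0}=O(r^{ja_0/4})$.

Outside these exceptional events, an uncovered point $z_i$ has $d_{\tau_i+n_0}(i)\le Lr$. By (\ref{dU}), some block of $n_0+1$ consecutive $U_n(i)$, starting before $\log^2r$, then has product at most $M_0L^2\sqrt r$. These events are independent for different $i$. By Markov's inequality each has probability at most $Cr^{a_0/2-a_0/8}\log^2r$. Therefore
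\[
\mathbb P(z_1,\ldots,z_j\mbox{ are all uncovered})\le C_j\,r^{ja_0/4}.
\]
Take $a=\min(a_0/8,1/5)$. If the uncovered admissible points of $K$ have area at least $r^a/2L$, then their separated $j$-tuples have volume at least $(r^a/4L)^j$. This has probability $O(r^{ja_0/8})$ for every $j$, hence $O(r^\infty)$, uniformly in $D$.

For (a), let $D$ be the inside of the outermost loop around $0$ of conformal radius at most $r^{-p}$. The overshoot of the random walk has an exponential tail. So all points of $K$ are admissible except with probability $O(r^{pa_1})$, for a fixed $a_1>0$. Since $p$ is arbitrary, (a) follows.

For (b), treat one component of $\hC\setminus\alpha$ at a time, and make it bounded by a M\"obius map. Fix the loops $\beta$ in (\ref{defZ}). By (F3), their $s$-neighborhood has area $O(s^{1/2})=o(r^a)$. The rest of the configuration is given by the above construction, restricted to the events ${\cal E}_B$ in the first generation. Simple connectivity is only needed from the first generation on, so the same estimate holds on these events. We conclude by the Borel--Cantelli lemma.
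\eproof

\subsection{Moving a deformation inside small loops}\label{ssecGrid}

Put $\eta=r^{a/4}$, $\lambda=r^{a/8}$ and $N_z=\{r<|\zeta-z|<\sqrt r\}$. Let $k$ be a smooth vector field supported in a fixed ball, with $\|k\|_{C^j}\le C_j\lambda^{-j}$ for all $j\geq0$. Let $S$ be a compact subset of this ball containing the support of $\bar\p k$. For a shift $\sigma\in[0,\eta)^2$, let $P=(\sigma+\eta\Z^2)\cap S$. This grid has $M\le Cr^{-a/2}$ points.

We discretize the Cauchy--Pompeiu formula $k(\zeta)=\frac1\pi\int\frac{\bar\p k(z)}{\zeta-z}d^2z$ by
\[
k_P(\zeta)=\frac{\eta^2}\pi\sum_{z\in P}\frac{\bar\p k(z)}{\zeta-z}.
\]
At distance at least $\lambda$ from $S$, Poisson summation bounds the error by $C_j\lambda^{-2}(\eta/\lambda)^j$ for every $j\geq3$. Multiply $k_P$ by a smooth cutoff that vanishes on the discs $B(z,r/4)$, $z\in P$, and equals $1$ outside the discs $B(z,r/2)$. The result $\hat k$ is $O(1/\lambda r)$ and has Lipschitz constant $O(1/\lambda r^2)=o(r^{-3})$. Set $G_t=\id+t\hat k$. For real $t=O(r^{10})$ we have:
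\begin{itemize}
\item[(G1)] $G_t=\id+tk+O(r^\infty)$ at distance at least $\lambda$ from $S$, and $G_t=\id+O(r^8)$ everywhere.
\item[(G2)] If $\gamma_z$ winds in $N_z$ for each $z\in P$, then $R(G_t,\gamma)=e^{O(r)}$ and $|\p_t^jR(G_t,\gamma)|\le C_jr^{-4j}$. Also $J(G_t,\beta)=e^{O(r)}$ for any curve $\beta$ at distance greater than $r$ from $S$.
\end{itemize}
To prove (G2), apply Lemma \ref{lemAn}(a) to each factor of (\ref{defR}), with the parameter $t/r^3$. It shows that $\log R$ extends holomorphically to $|t|<r^3/2$, with the bound $CM^2\le C/r$. Since $\log R$ vanishes at $0$, it is $O(|t|r^{-4})$ by Schwarz's lemma. Cauchy's estimates on $|t|\le r^4$ give the claim. The bound on $J$ is obtained in the same way.

Finally, for uniform $\sigma$, the expected number of uncovered points of $P$ is $\eta^{-2}$ times the uncovered area of $S$. Thus:
\begin{itemize}
\item[(G3)] Outside $\cB_r(S,L)$, the proportion of shifts for which some point of $P$ is not $(r,L)$-covered is at most $r^{a/2}$.
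\end{itemize}

\subsection{H\"older continuity}

Lemma \ref{lemCover}(a) controls $Q_\alpha$ only on average over $\alpha$. Since the moduli space has finite dimension, we can pass to every $\alpha$ by a chaining argument of the kind used for Morrey's embedding in \cite{Haj}.

\begin{prop}\label{propHol}
Fix $n\ge0$, $d>0$ and $L\ge2$. Uniformly in $m\in\cM_d$,
\[
\rho(m)\le C,\qquad Q_m\big(\cB_r(K_d(m),L)\big)=O(r^\infty).
\]
Further, let $O$ be open with $O^d\subset K_d(m)$, and let $g$ be conformal on $O^d$. If $\delta=|m-m'|+\sup|g-\id|$ is small enough, then $\|g^*Q_{m'}-Q_m\|_O\le C\delta^{a/20}$.
\end{prop}

\proof
Put $e_r(m)=Q_m(\cB_r(K_{d/100}(m),L))$. Steps 1 to 3 remain valid with $d/4$ in place of $d$, and we use this without comment.

{\em Step 1: one deformation.} Suppose that $\delta\le r^{10}$. For $|m''-m'|\le r^{10}$, use fixed cutoffs to choose $k$ such that $\id+r^{10}k$ has two properties. On the $d/4$-neighborhood of the $i$-th disc, it is the dilation and translation taking the circle $m_i$ to $m_i''$. On $O^{d-2\lambda}$, it equals $g$. The hypotheses of Subsection \ref{ssecGrid} hold, with a set $S\subset K_{d/5}(m)$ that is independent of $m''$ and disjoint from $O^{d-2\lambda}$. Fix a shift, and let $G=G_{r^{10}}$.

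By (G1), interpolation and Lemma \ref{lemCirc},
\[
m(Gm)=m''+O(r^\infty),\qquad\phi_{Gm}=\id+O(r^\infty).
\]
The continuous map $m''\mapsto m'+m''-m(Gm)$ thus sends the ball $|m''-m'|\le r^{10}$ into itself. By Brouwer's theorem we can choose $m''$ so that $m(Gm)=m'$. Then $H=\phi_{Gm}\circ G$ maps $A_m$ onto $A_{m'}$, and $H=g+O(r^\infty)$ on $O^{d-3\lambda}$.

Let ${\cal C}$ be the event that a loop winds in each $N_z$, $z\in P$, and let ${\cal C}'$ be the same event for the annuli $HN_z$. Apply (\ref{weld}), selecting the outermost such loop in each annulus. Then apply conformal invariance under $\phi_{Gm}$. By (G2) and (\ref{Lhol}), for every $\tX\ge0$ supported in $O$,
\begin{equation}\label{onestep}
Q_{m'}[(H\cdot\tX){\bf 1}_{{\cal C}'}]=e^{O(r)}\,Q_m[\tX{\bf 1}_{\cal C}].
\end{equation}
Since $H=\id+O(r^8)$, both events hold when all points of $P$ are $(r,2)$-covered. If $\rho(m)$ and $\rho(m')$ are finite, (G3) therefore provides a shift for which
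\[
\|H^*Q_{m'}-Q_m\|_O\le Cr^{a/2}(\rho(m)+\rho(m'))+C(e_r(m)+e_r(m')).
\]

{\em Step 2: iteration.} Repeat Step 1 with $(m,m',O,g,r)$ replaced by $(m',m',HO,g\circ H^{-1},r/2)$, and continue in this way. Each step reduces the width of the neighborhood by $4\lambda$, and these losses have a small sum. The compositions of the maps $H$ converge uniformly to $g$ near $O$, so the pulled-back measures converge weakly. By lower semicontinuity of total variation,
\begin{equation}\label{pair}
\|g^*Q_{m'}-Q_m\|_O\le Cr^{a/2}(\rho(m)+\rho(m'))+C\sum_{s\le r}(e_s(m)+e_s(m')),
\end{equation}
where $s$ runs over powers of $2$.

{\em Step 3: good moduli are dense.} Fix $p\ge30n+1$, and let $W(m)=\rho(m)+\sum_ss^{-p}e_s(m)$. We claim that, for $m\in\cM_d$ and small $\delta$,
\begin{equation}\label{dense}
\mbox{there is $m'$ with $|m'-m|\le\delta$ and $W(m')\le C\delta^{-3n}$.}
\end{equation}

Let $\gamma_i$ wind in an annulus of relative width $\ep_2$ around the circle $m_i$. For $y\in\R^{3n}$ with $|y|\le\ep_1$, let $y\cdot\gamma$ be obtained by applying to each $\gamma_i$ the dilation and translation taking $m_i$ to $(m+y)_i$. By interpolation and Lemma \ref{lemCirc}, $y\mapsto m(y\cdot\gamma)$ is uniformly Lipschitz. Interpolating instead the exterior Riemann maps of the curves, we get $|m(y\cdot\gamma)-m-y|\le\ep_1/2$ if $\ep_2$ is small. Both constants $\ep_1,\ep_2$ depend only on $n$ and $d$. By Brouwer's theorem, $m(y\cdot\gamma)=m$ for some $|y|\le\ep_1/2$. Hence, for every $\gamma$, the set of $y$ with $|m(y\cdot\gamma)-m|\le\delta$ has volume at least $\delta^{3n}/C$.

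On the other hand, for each $y$,
\[
\int W(m(y\cdot\gamma))\prod_i\nu(d\gamma_i)\le C .
\]
Indeed, on $A_{m(y\cdot\gamma)}$ the measure $Q_{m(y\cdot\gamma)}$ is the image of $Q_{y\cdot\gamma}$, up to a factor that is bounded by (\ref{Lhol}), and the distortion is bounded away from the circles. By Lemma \ref{lemCampbell}, the integral of $e_s$ is thus at most $C\,Q_\emptyset[\prod_in(N_i)\,{\bf 1}_{\cB_s(K',L')}]$, where $N_i$ are the displaced annuli and $K',L'$ are fixed. By (F1) and scale invariance, the $n(N_i)$ have uniformly bounded moments. So this is $O(s^\infty)$, by the Cauchy--Schwarz inequality and Lemma \ref{lemCover}(a). The integral of $\rho$ is bounded in the same way.

The total mass of the $\gamma$ is a positive constant, by Lemma \ref{lemPos} and scale invariance. Integrating over $y$ gives (\ref{dense}).

{\em Step 4: chaining.} Given $m$, choose $m_r$ with $|m_r-m|\le r^{10}/4$ and $W(m_r)\le Cr^{-30n}$. By (\ref{pair}),
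\[
\|Q_{m_r}-Q_{m_{r/2}}\|_O\le Cr^{a/2}\big(1+\rho(m_r)+\rho(m_{r/2})\big).
\]
The left side dominates $|\rho(m_r)-\rho(m_{r/2})|$, and $\sum_rr^{a/2}<\infty$. Hence $\rho(m_r)\le C$ for all small $r$, and $Q_{m_r}$ converges in $\|\cdot\|_O$ at the rate $r^{a/2}$.

To identify the limit, take $0\le\tX\le1$, and use (\ref{onestep}) with $m'=m_r$ and $g=\id$. By (\ref{pair}), $Q_{m_r}[H\cdot\tX]=Q_{m_r}[\tX]+o(1)$ uniformly in the shift. Averaging over the shift, and using (G3) for $Q_{m_r}$, we get
\[
Q_m[\tX\,\pi_r]=Q_{m_r}[\tX]+o(1),
\]
where $\pi_r$ is the proportion of shifts for which ${\cal C}$ holds. By Lemma \ref{lemCover}(b) and (G3), $\pi_r\to1$ almost everywhere for $Q_m$. Fatou's lemma with $\tX=1$ gives $\rho(m)\le C$. Dominated convergence then identifies the limit as $Q_m$, so
\begin{equation}\label{rate}
\|Q_m-Q_{m_r}\|_O\le Cr^{a/2}.
\end{equation}

For the H\"older bound, choose $r$ with $r^{10}$ comparable to $\delta$ and at least $2\delta$. Combine (\ref{rate}) for $m$ and $m'$ with (\ref{pair}) for $m_r$ and $m_r'$. Finally, (\ref{rate}) gives
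\[
Q_m\big(\cB_r(K_d(m),L)\big)\le e_r(m_s)+Cs^{a/2}\le Cr^ps^{-30n}+Cs^{a/2}.
\]
Taking $s=r^j$ with $j$ large, and $p$ large in terms of $j$, shows that this is $O(r^\infty)$.
\eproof

We now {\em define}
\begin{equation}\label{defE}
\bra\tE(\alpha)\tX\ket=Q_\alpha[\tX],\qquad g\cdot\tE(\alpha)=J(g,\alpha)\,\tE(g\alpha).
\end{equation}
These are identified with the limits of Point 2 in Subsection \ref{ssecProof1}.

Fix a tuple $\alpha$, a compact set $K$ and a point $w$, mutually disjoint, and a bounded neighborhood $U$ of their union. Put $\alpha^\ep=\alpha\cup\p B(w,\ep)$ and $\alpha^0=\alpha$. Let $\tY^\ep=\tE(\alpha^\ep)\tX$, where $\tX$ is supported in $K$ and $|\tX|\le1$.

\begin{corol}\label{corHol}
Uniformly in $\tX$, in small $\ep\ge0$, and in $g,g'$ near the identity on $U$:

(a) $|\bra g\cdot\tY^\ep\ket-\bra g'\cdot\tY^\ep\ket|\le C\|g-g'\|_U^{a/20}$;

(b) $\rho(g\alpha^\ep)\le C$ and $Q_{g\alpha^\ep}(\cB_r(K,L))=O(r^\infty)$;

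(c) $\|Q_{\beta^\ep}-Q_{\alpha^\ep}\|_K\to0$ when each $\beta_i$ winds in an annulus $N_i\to\alpha_i$.
\end{corol}

\proof
By (\ref{prodQ}) we may treat one complementary component at a time. After a M\"obius map it contains $\infty$, and $K$ is bounded. Write $\beta$ for its boundary tuple. On the component,
\[
Q_\beta=e^{\frac c2(\Lambda^*(\beta)-\Lambda^*(m(\beta)))}\,\phi_\beta^*Q_{m(\beta)} .
\]
The Koebe maps converge away from $w$ as $\ep\to0$, and the small curve goes to a circle of radius comparable to $\ep$. So all the $m(\beta)$ lie in one $\cM_d$, and the distortion near $K$ is bounded.

The exponential factor is bounded too. When the small curve is present, both terms $\Lambda^*$ equal $-\log\log\ep^{-1}+O(1)$, by (\ref{Ladd}) and the definition of $\Lambda^*$. This gives (b).

For (a), let $\delta=\|g-g'\|_U$. Interpolation of $g'\circ g^{-1}$ and Lemma \ref{lemCirc} show that the moduli, and the Koebe maps near $K$, change by $O(\delta)$. The terms $\Lambda^*$ change by $O(\delta^{1/2})$ by (\ref{Lhol}), and $\log J$ by $O(\delta)$ by Lemma \ref{lemAn}(a). Now apply Proposition \ref{propHol}.

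For (c), argue in the same way, interpolating conformal maps between the relevant sides of $\alpha_i$ and $\beta_i$. By the kernel theorem these can be chosen to converge locally uniformly to the identity.
\eproof

\subsection{Smoothness}

\begin{prop}\label{propSmooth}
The function $\Phi(g)=\bra g\cdot\tY^\ep\ket$ is smooth on a ball around the identity. The ball, and the bounds on the derivatives of each order, are independent of $\tX$ and of small $\ep\ge0$.
\end{prop}

\proof
We show that, for each $j$, for $\|h\|_U\le1$ and for small $\delta>0$,
\begin{equation}\label{diff}
\Big|\sum_{i=0}^j(-1)^i\binom ji\Phi(g+i\delta h)\Big|\le C_j\,\delta^{j/2}.
\end{equation}
This suffices. By the characterization of H\"older--Zygmund spaces through differences \cite{Tri}, $\Phi$ then has uniformly bounded derivatives of all orders below $j/2$ on finite-dimensional slices. Its directional derivatives are therefore bounded multilinear forms, and Taylor's formula gives Fr\'echet smoothness.

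Choose $r$ with $r^{10}$ comparable to $\delta$. Let $t$ range over $[0,j\delta]$, and put $g_t=g+th$. Let $k$ be $h\circ g^{-1}$ times a fixed cutoff, supported in $U$ and equal to $1$ near the closure of a smaller neighborhood $U'$ of $K\cup\alpha\cup\{w\}$. Then $S$ is a fixed compact set at positive distance from $U'$.

{\em A partition of unity.} Fix an integer $q\ge10j/a$. Take $q$ grids $P_1,\ldots,P_q$, with independent shifts $\sigma_l$ uniform in $\eta\,[\frac{2l-2}{2q},\frac{2l-1}{2q}]\times[0,\eta)$. All their points are $\eta/2q$-separated, so the discs $B(z,\sqrt r)$ around them are disjoint.

Let $\vartheta:[0,\infty)\to[0,1]$ be smooth, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. For a loop $\gamma$ around $z$ put
\[
f_z(\gamma)=\vartheta\Big(\frac{\CR(\gamma,z)}{8r}\Big)\,\vartheta\Big(\frac{\sqrt r}{8\capa\gamma}\Big),
\]
and put $f_z=0$ for other loops. By Koebe's estimates, $f_z(\gamma)>0$ forces $\gamma\subset\{2r\le|\zeta-z|\le\sqrt r/2\}$. If $z$ is $(r,16)$-covered, some loop has $f_z=1$. Define
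\[
\chi_z=1-\prod_\gamma(1-f_z(\gamma))=\sum_\gamma u_z(\gamma),\qquad u_z(\gamma)=f_z(\gamma)\prod_{\gamma'\ {\rm surrounding}\ \gamma}(1-f_z(\gamma')),
\]
\[
\chi_l=\prod_{z\in P_l}\chi_z,\qquad\psi_l=\chi_l\prod_{l'<l}(1-\chi_{l'}).
\]
Then $1=\sum_l\psi_l+\prod_l(1-\chi_l)$.

Outside $\cB_r(S,16)$, the average of the last product over the shifts is at most $(2qr^{a/2})^q$, by (G3). By Corollary \ref{corHol}(b), we can therefore fix the shifts so that
\[
\Phi(g_t)=\sum_l\bra(g_t\cdot\tY^\ep)\,\psi_l\ket+O(r^{5j})\qquad\mbox{for }t=0,\delta,\ldots,j\delta .
\]

{\em Each term is nearly smooth.} Fix $l$, and let $G_t$ be built from the grid $P_l$. By (G1), $G_t\circ g=g_t+O(r^\infty)$ on $U'$. Apply Corollary \ref{corHol}(a) to the variable $\tX\psi_l$, extending both maps from $U'$ by the identity near $S$. This replaces $g_t$ by $G_t\circ g$ at a cost $O(r^\infty)$.

Expand $\chi_l$ as a sum over tuples $\gamma=(\gamma_z)_{z\in P_l}$. Each resulting term of $\psi_l$ depends only on $\gamma$ and on the loops outside it. So (\ref{weld}) gives
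\[
\bra((G_t\circ g)\cdot\tY^\ep)\,\psi_l\ket=\bra(g\cdot\tY^\ep)\,\Xi_t\ket,
\]
where
\[
\Xi_t=\sum_\gamma R(G_t,\gamma)\prod_{z\in P_l}u_z^t(\gamma_z)\prod_{l'<l}(1-\chi_{l'}^t).
\]
The superscript $t$ means that each $f_z(\cdot)$ is replaced by $f_z(G_t\,\cdot)$.

Only loops winding in $N_z$ contribute to $u_z^t$ and $\chi_z^t$. Let $n_z$ be their number. For these loops, Lemma \ref{lemAn}(b) gives $|\p_t^if_z(G_t\gamma)|\le C_ir^{-3i}$. (If $z\notin P_l$, first cut $\hat k$ off inside $B(z,r/2)$, which does not affect the loop.) Hence $\sum_\gamma u_z^t(\gamma)\le1$, and
\[
\sum_\gamma|\p_t^iu_z^t(\gamma)|\le C_i\,(n_z^2r^{-3})^i,\qquad i\ge1.
\]
Let ${\cal N}=1+\sum_zn_z$, the sum being over all the grids. Leibniz's rule and (G2) give
\[
|\p_t^j\Xi_t|\le C_j\,r^{-4j}{\cal N}^{2j}.
\]

By Lemma \ref{lemCampbell}, the inside of the outermost loop winding in $N_z$ carries a CLE. By (F1), the $i$-th moment of $n_z$ under $Q_{g\alpha^\ep}$ is therefore $O(\log^ir^{-1})$. Thus
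\[
Q_{g\alpha^\ep}[{\cal N}^{2j}]\le C_j(r^{-a/2}\log r^{-1})^{2j}\le C_jr^{-j}.
\]
The $j$-th difference of $t\mapsto\bra(g\cdot\tY^\ep)\,\Xi_t\ket$ is then $O(\delta^jr^{-5j})=O(\delta^{j/2})$. This proves (\ref{diff}).
\eproof

\subsection{Proof of Theorem \ref{thCRS}}\label{ssecProof1}

By Lemma \ref{lemPos} and Corollary \ref{corHol}, each $Z_A$ is finite and nonzero. Point 4 holds by construction. Point 1 follows from Lemmas \ref{lemCampbell} and \ref{lemPos}.

{\em Points 2 and 3.} Let $\alpha$ be a tuple in $A$, and let $N_i\to\alpha_i$. By Lemma \ref{lemCampbell}, the quantity
\[
Q_{\p A}\Big[\tX\prod_i\frac{n(N_i)}{\bra n(N_i)\ket}\Big]
\]
is an average of $Q_{\p A\cup\beta}[\tX]$ over tuples $\beta$ winding in the $N_i$. By Corollary \ref{corHol}(c) it converges to $Q_{\p A\cup\alpha}[\tX]$, jointly or in any order.

It remains to replace the counts by indicators. We have $0\le n(N)-\tI(N)\le n(N)(n(N)-1)$. As $N\to\alpha_i$, the logarithmic conformal radii of the loops winding in $N$ are confined to an interval of vanishing length. By (F1) and (F2),
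\[
\bra n(N)(n(N)-1)\ket=o(\bra n(N)\ket).
\]
When two loops $\beta_i,\beta_i'$ wind in $N_i$, the density of the whole tuple is at most $C\rho(\beta_i,\beta_i')$, by (\ref{prodQ}) and Corollary \ref{corHol}. So the error is negligible also in the presence of the other curves.

This identifies $\tE(\alpha)$ with the object defined in (\ref{defE}), and proves (\ref{tosphere}). It is nonzero by Lemma \ref{lemPos}. Since $J$ is continuous, $\bra\tI(gN)\ket/\bra\tI(N)\ket\to J(g,\alpha_i)$, which gives the stated action of conformal maps. Point 4 extends to $\hX$ in the limit.

{\em Points 5 and 6.} Restriction is (\ref{prodQ}). Smoothness, with the bound $C_j\sup|\tX|$, follows from Proposition \ref{propSmooth}, because
\[
\E[g\cdot\tY]_{g\cdot A}=\bra g\cdot(\tE(\p A)\tY)\ket\big/\bra g\cdot\tE(\p A)\ket .
\]

{\em Point 7.} By (F2), CLE in the exterior of $B(w,\ep)$ converges to CLE on $\hC$, in total variation away from $w$. The counts $n(N_i)$ have uniformly bounded moments, so the expectations of $\tX\prod_in(N_i)$ converge too. By Lemma \ref{lemCampbell}, this says that $Q_{\beta^\ep}[\tX]\to Q_\beta[\tX]$ on average over $\beta$ winding in the $N_i$. Corollary \ref{corHol}(c) is uniform in $\ep$, so $Q_{\alpha^\ep}[\tX]\to Q_\alpha[\tX]$. Hence, for $\tY\in\hX$ supported away from $w$,
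\begin{equation}\label{cover}
\bra\tE(\p B(w,\ep))\;g\cdot\tY\ket\longrightarrow\bra g\cdot\tY\ket
\end{equation}
for each $g$ near the identity. By Proposition \ref{propSmooth} and the Arzel\`a--Ascoli theorem, the convergence holds in $C^\infty$ along every smooth finite-dimensional family of maps $g$.

For general discs $K_\ep$, map the exterior of $K_\ep$ onto the exterior of a circle centered at $w$, by a map of the form $z+O(1)$. These maps tend to the identity uniformly away from $w$. By Point 4 and the uniform bounds on derivatives, (\ref{cover}) then holds with $\p K_\ep$ in place of the circle. Applying it to the numerator and denominator of (\ref{tosphere}) gives Point 7.
\eproof

\subsection{Proof of Theorem \ref{thVir}}

We write $L[h]$ for $L_w[h]$ with $w=0$, and work in the completion $\prod_\ell V_\ell$. The next lemma says that $\tE(\beta)\mapsto v(\beta)$ intertwines conformal derivatives with Virasoro operators.

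\begin{lemma}\label{lemInter}
For every polynomial $h$ and every Jordan curve $\beta\subset\C$,
\[
\p_t\big(J(e^{th},\beta)\,v(e^{th}\beta)\big)\big|_{t=0}=L[h]\,v(\beta).
\]
\end{lemma}

\proof
Let $G_t$ be the exterior map of $e^{th}\beta$, and put $G=G_0$. Expand $k=h\circ G/G'=\sum k_nz^{n+1}$ at infinity, and let $k_-$ be the part with $n\le-1$. We first recall the classical variation of $G$ (compare \cite{BJ,GQW}).

The functions $A=\p_tG_t/G'$ and $B=\p_{\bar t}G_t/G'$, taken at $t=0$, are holomorphic outside the circle $|z|=\capa\beta$ and bounded at infinity. The map $G_t^{-1}\circ e^{th}\circ G$ sends this circle onto a concentric one, so it extends across it by reflection. Its first variation is $t(k-A)-\bar tB$. Since its modulus is constant on the circle, $(k-A)/z-\overline{B/z}$ is constant there. The negative Fourier modes of this identity give $A=k_-$.

The assignment $G\mapsto\hat G$ is a group homomorphism, polynomial in the coefficients of $G$. Hence
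\[
\p_t\,v(e^{th}\beta)\big|_{t=0}=\hat G\,L[k_-]{\bf 1}=\hat G\,L[k]{\bf 1}.
\]
The transformation law of the stress-energy tensor \cite{FBZ,BB} reads
\[
L[h]\,\hat G=\hat G\Big(L[k]+\frac c{12}\,\frac1{2\pi i}\oint h(z)\{G^{-1},z\}\,dz\Big),
\]
where the contour runs counterclockwise around $\beta$. Apply (\ref{varJ}) with $\mu=\bar\p(\chi h)$, where the cutoff $\chi$ equals $1$ on a large disc. By Stokes' formula, the scalar term above is exactly $\p_t\log J(e^{th},\beta)$ at $t=0$.
\eproof

{\em Part (i).} By (\ref{tosphere}) we may take $A=\hC$. Put $u=\ep e^{i\theta}$, and let $\Pi_\ell$ denote the integration and limit in (\ref{defT}). If functions $F_\ep$ converge to $F_0$ in $C^{\ell+1}$ near $u=0$, then Taylor's formula gives
\begin{equation}\label{fourier}
\Pi_\ell\,F_\ep(u)=\frac1{\ell!}\,\p_u^\ell F_0(0).
\end{equation}
Indeed, $u^\ell$ is the only monomial $u^p\bar u^q$ with $p-q=\ell$ and $p+q\le\ell$.

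We use induction on $n$. Suppose that the limit at $w_n$ is taken last. Take $w_n=0$, write $\alpha=\alpha_n$ and $\ell=\ell_n$, and scale so that $\capa\alpha=1$.

Let $\mathfrak g'$ be the Lie algebra associated with $w_1,\ldots,w_{n-1}$. The $\mathfrak g'$-module $V^{\otimes(n-1)}$ is generated by the vacuum. By the induction hypothesis and linearity, it thus suffices to treat a vector ${\bf v}=h_1\cdots h_j\,{\bf 1}^{\otimes(n-1)}$ with $h_i\in\mathfrak g'$, and to show that
\begin{equation}\label{goal}
\Pi_\ell\,\bra{\bf v}\;\tE(u\alpha)\,\tY\ket=\bra{\bf v}\;v_\ell(\alpha)(0)\,\tY\ket .
\end{equation}
For $n=1$ we take $j=0$. By (\ref{ward}), the correlation function on the left is
\[
\p_{t_1}\cdots\p_{t_j}\bra g_t\cdot(\tE(u\alpha)\tY)\ket\big|_{t=0},\qquad g_t=e^{t_jh_j}\circ\cdots\circ e^{t_1h_1}.
\]

Following the idea of \cite{DRC,D}, we transfer the shape of the small curve to $\tY$. Write $g_t(u\alpha)=x+u\beta$, where
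\[
x=g_t(0),\qquad\beta=g_{t,u}\alpha,\qquad g_{t,u}(z)=\frac{g_t(uz)-g_t(0)}u .
\]
The map $g_{t,u}$ is holomorphic in $(t,u)$, including at $u=0$. By M\"obius invariance, $J(g_t,u\alpha)=J(g_{t,u},\alpha)$. The map
\[
H_{t,u}(z)=x+u\,G_\beta(z\capa\beta/u)
\]
sends $\{|z|>|u|\}$ onto the exterior of $g_t(u\alpha)$. Near the support of $\tY$ it depends smoothly on $(t,u)$ around $(0,0)$, where it is the identity. By Points 4 and 5, for $|u|=\ep$,
\[
\bra g_t\cdot(\tE(u\alpha)\tY)\ket=F_\ep(t,u):=J(g_{t,u},\alpha)\,\big\bra\tE(\p B(0,\ep))\;(H_{t,u}^{-1}\circ g_t)\cdot\tY\big\ket .
\]
The right side is defined for all small $(t,u)$, whether or not $|u|=\ep$. By (\ref{cover}) it converges in $C^\infty$. In the limit, the dilation by $\capa\beta$ drops out by M\"obius invariance, and we get
\[
F_0(t,u)=J(g_t,u\alpha)\,\big\bra G_{g_t(u\alpha)}^{-1}\cdot g_t\cdot\tY\big\ket .
\]

By (\ref{fourier}), we only need the Taylor series of $F_0$ modulo the ideal generated by $\bar t_1,\ldots,\bar t_j,\bar u$. To any finite order, $G_{g_t(u\alpha)}^{-1}$ is the time-one flow of a truncation of $-\xi$. Each coefficient $\xi_n$ lies in the ideal generated by $x$ and $u$, so its conjugate can be discarded. Only holomorphic conformal derivatives remain, and they sum to $e^{-\Delta[\xi]}$. By (\ref{ward}) for one point and (\ref{defv}),
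\begin{equation}\label{F0}
F_0(t,u)\equiv\Big\bra\big[J(g_t,u\alpha)\,v(g_t(u\alpha))\big](0)\;\;g_t\cdot\tY\Big\ket .
\end{equation}

We want the coefficient of $t_1\cdots t_ju^\ell$. Inside the square bracket it involves only finitely many Taylor coefficients of the $h_i$ at $0$, so there we may replace the $h_i$ by polynomials. Each $\p_{t_i}$ acts either on $g_t\cdot\tY$, giving $\Delta[h_i]$, or on the bracket, giving $L[h_i]$ by Lemma \ref{lemInter}. Also $v(u\alpha)=\sum_\ell u^\ell v_\ell(\alpha)$. The coefficient is therefore
\[
(h_1\cdots h_jB)(v_\ell(\alpha),\tY),
\]
where $B(v,\tY)=\bra v(0)\tY\ket$, and vector fields act on bilinear forms by
\[
(hB)(v,\tY)=B(L[h]v,\tY)+\Delta[h]B(v,\tY).
\]
Applying the $n$-point identity (\ref{ward}) to $h_1,\ldots,h_j$ in turn gives the same expression for the right side of (\ref{goal}). This proves (\ref{main}). Its right side does not depend on the ordering of the points, so the order of the limits is irrelevant.

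{\em Part (ii).} For small $b_2,\ldots,b_\ell$, the map $z+\sum_{n=2}^\ell b_nz^{1-n}$ is univalent near $\{|z|\ge1\}$. It is therefore $G_\alpha$ for an analytic curve $\alpha$ close to the unit circle. The corresponding $(\xi_2,\ldots,\xi_\ell)$ fill a neighborhood of $0$.

By (\ref{defv}), $v_\ell(\alpha)$ is a polynomial in these variables. Its coefficients are nonzero multiples of the symmetrized products of the $L_{-n}$, $n\ge2$, of total level $\ell$, applied to ${\bf 1}$. These form a basis of $V_\ell$ by the Poincar\'e--Birkhoff--Witt theorem. The values of a polynomial on an open set span the same space as its coefficients, which proves (ii).
\eproof

\section{Conclusion}\label{secConclusion}

For every $8/3<\kappa\le4$, CLE is a conformal restriction system, and every Virasoro descendant of the identity is a finite combination of Fourier modes of loop shapes. In particular, the identification of hypotrochoid fields in \cite{D} holds for CLE without hypotheses.

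Some questions are not settled here. For rational $\kappa<4$, Corollary \ref{corker} does not decide whether the singular vector of $V$ vanishes against all local variables. Our algebra does not contain non-local variables, such as the number of loops surrounding given points. We have also not treated the dense regime $\kappa>4$, where the loops are not simple and the loop-soup construction is unavailable.

\end{document}
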